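# A Nearest Neighbor Allen–Cahn Scheme Without Pinning or Grid Anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite difference versions of the Allen–Cahn equation converge to motion by mean curvature when the number of grid points across the interface tends to infinity. When that number stays fixed, the usual schemes are anisotropic and can pin. We show that the grid does not force either defect. In every dimension we construct an explicit energy on $\mathbb Z^d$, made of a double well potential and a ferromagnetic nearest neighbor pair interaction, that contains no small parameter. Its planar fronts are exact minimizers in every direction and at every position, and it $\Gamma$-converges to a multiple of the Euclidean perimeter. Under diffusive scaling, its gradient flow and the forward Euler discretization of that flow converge to isotropic motion by mean curvature in the level set sense, for all time. The result is a monotone, energy stable, convergent scheme on the fixed $(2d+1)$-point stencil. The construction uses a band limited energy profile, which we prove is necessary for such fronts when $d\ge3$.

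## 1. Introduction

This paper concerns the simulation of motion by mean curvature with a diffuse interface whose width is a fixed number of grid cells. Let $d\ge2$, and write $j\sim i$ when $i,j\in\mathbb Z^d$ are nearest neighbors. On a grid of spacing $h$, the usual discretization of the Allen–Cahn equation $u_t=\Delta u-\varepsilon^{-2}W'(u)$ is the following.

> **Algorithm 1: Standard Finite Difference Allen–Cahn**
>
> Fix $\tau>0$ and set $\lambda=h^2/\varepsilon^2$. To advance time by $\tau h^2$, update all sites by
> $$u_i\leftarrow u_i+\tau\Big[\sum_{j\sim i}(u_j-u_i)-\lambda W'(u_i)\Big].$$

For small $\tau$, Algorithm 1 is local, order preserving and energy decreasing. Its convergence theory, however, requires $\lambda\to0$, whereas computations are commonly run at fixed $\lambda$. In that regime the algorithm is a single lattice system observed at larger and larger scales, and the lattice survives in the limit.

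It is natural to ask whether any fixed lattice system of this kind has isotropic motion by mean curvature as its scaling limit. To our knowledge this has been open. We answer it by giving a version of Algorithm 1 that

- uses only nearest neighbors, with an update rule independent of $h$,
- preserves order, and is gradient descent for an energy with pair interactions,
- has exactly isotropic surface tension and no pinning in any direction (Theorems 4.3 and 5.2),
- converges to motion by mean curvature for all time, through singularities, from general initial data (Theorem 7.2).

The remaining sections are arranged as follows.

- Section 2 reviews earlier attempts to remove grid effects.
- Section 3 determines when a pair interaction admits planar fronts in all directions.
- Section 4 gives the new algorithm and proves its stability.
- Section 5 identifies the continuum limit of its energy.
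- Section 6 proves consistency for curved interfaces.
- Section 7 proves convergence.

Elementary estimates on the front profile are in the appendix.

## 2. Previous Work

Evans, Soner and Souganidis [12] proved that the Allen–Cahn equation converges to the level set flow of [10, 13]. Convergence of its discretizations was obtained, with $h/\varepsilon\to0$, in [9, 23]. At fixed $h/\varepsilon$, fronts can fail to propagate [20], in a way that depends on their direction [6]. The limiting surface energy in this regime is in general anisotropic; see [5], and [1] for the Ambrosio–Tortorelli functional. In the latter setting isotropy can be recovered on statistically isotropic random lattices [2]. Periodic media offer little encouragement. Finite range ferromagnetic Ising energies are always crystalline [8], and Allen–Cahn fronts in a periodic medium can be pinned in every direction [14].

In one dimension the problem has a solution. Speight and Ward [26, 25] discretized the energy so as to keep its Bogomolny lower bound, and obtained kinks that can be centered anywhere. One can also prescribe a kink and solve for the lattice equation [16]. We use both ideas. In higher dimensions, the sharp phase field method of Finel et al. [15] removes pinning exactly for a selected family of lattice planes and achieves approximate rotational invariance. Fleck, Schleifer and Zimbrod [17] adapt the correction to the local normal. Glasner [19] discretizes the equation satisfied by $z=q^{-1}(u)$, where $q$ is the front profile. Planar fronts are then linear functions and are resolved exactly, but the gradient structure is not retained. We use his variable throughout the analysis. None of these multidimensional methods comes with a proof of convergence at fixed $h/\varepsilon$.

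Other monotone methods need stencils that grow as $h\to0$. For the level set equation this reflects the obstruction of Motzkin and Wasow [22], and leads to wide stencil schemes such as Oberman's [24]. Threshold dynamics pins unless its kernel covers many cells [21].

The closest result is due to Chambolle, De Gennaro and Morini [7]. They alternate an explicit heat step with a redistancing step, and prove convergence to the generalized flow with time steps of order $h^2$. Their redistancing is an inf/sup-convolution over the whole grid, so the scheme is nonlocal, and it is not formulated as descent for an energy. The scheme below needs no redistancing. It does not contradict [22], because it evolves one interface and does not discretize the degenerate level set operator.

## 3. Planar Fronts in Every Direction

We consider energies
$$E(u)=\sum_{\text{edges }\{i,j\}}V(u_i,u_j)+\sum_iW(u_i),\qquad V(u,v)=\frac12\int_u^v\!\!\int_u^vJ(s,s')\,ds\,ds',\tag{3.1}$$
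where $J$ is symmetric, positive and bounded. Every smooth symmetric pair interaction with $-\partial_u\partial_vV=J$ has this form once $V(u,u)$ is absorbed into $W$. Algorithm 1 corresponds to $J\equiv1$. The force $F_i=-\partial E/\partial u_i$ is
$$F_i(u)=\sum_{j\sim i}\int_{u_i}^{u_j}J(u_i,s)\,ds-W'(u_i).\tag{3.2}$$

Let $q:\mathbb R\to(-1,1)$ be a smooth increasing diffeomorphism. A *planar front* is a configuration $u_i=q(n\cdot i+c)$ with $|n|=1$ and $c\in\mathbb R$. Set
$$K(y,z)=J(q(y),q(z))\,q'(y)q'(z),\qquad \Phi(z,p)=\int_0^pK(z,z+s)\,ds,\qquad Y=W\circ q.$$
If $u_i=q(z_i)$, then
$$q'(z_i)F_i(u)=\sum_{j\sim i}\Phi(z_i,z_j-z_i)-Y'(z_i).\tag{3.3}$$

**Proposition 3.1.** *Let $J$ and $W$ be smooth on $(-1,1)^2$ and $(-1,1)$, and let $W'$ and $q'$ be bounded. All planar fronts are equilibria if*
$$K(z,z+p)-K(z,z-p)=2p\,Y'(z)\qquad\text{for }z\in\mathbb R,\ |p|\le1.\tag{3.4}$$
*If $d\ge3$, condition (3.4) is also necessary. It implies that the Fourier transform of $Y'$ vanishes for $|\xi|\ge2\pi$, and that $1-|q(z)|$ does not decay exponentially as $|z|\to\infty$.*

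*Proof.* Let $S(z,p)=\Phi(z,p)+\Phi(z,-p)$. This function is even in $p$ and vanishes at $p=0$. Condition (3.4) is equivalent to
$$\Phi(z,p)+\Phi(z,-p)=p^2Y'(z)\qquad(|p|\le1).\tag{3.5}$$
By (3.3), all planar fronts are equilibria exactly when $\sum_kS(z,n_k)=Y'(z)$ for all $z$ and all unit vectors $n$. This follows from (3.5).

Conversely, suppose it holds and $d\ge3$. Put $f(s)=S(z,\sqrt s)$. Then $f(s_1)+f(s_2)+f(s_3)=Y'(z)$ whenever $s_k\ge0$ and $s_1+s_2+s_3=1$. Hence $f$ is additive on $[0,1]$. Being continuous, it equals $sY'(z)$, which is (3.5).

The function $K_p(z)=K(z,z+p)$ is integrable, and (3.4) reads $K_p(z)-K_p(z-p)=2pY'(z)$. The Fourier transform of the left side vanishes at $\xi=\pm2\pi/p$, and $p\in(0,1]$ is arbitrary. If $1-|q|$ decayed exponentially, then $|Y'|\le Cq'$ would make the transform of $Y'$ real analytic, so $Y'=0$. Then $K_p$ would be positive, periodic and integrable, which is impossible. ∎

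Thus the $\tanh$ profile is excluded for $d\ge3$, whatever the interaction. The proof also suggests a construction: start with a band limited $Y$, and solve (3.4) for $K$. The solution has to be positive, and this governs our choice of profile.

## 4. A Band Limited Scheme

### 4.1 The Energy

Define
$$\rho(s)=\frac{s^2-2+2\cos s}{s^4}=\frac13\int_0^1(1-\xi)^3\cos(s\xi)\,d\xi.\tag{4.1}$$
The next lemma is proved in the appendix.

**Lemma 4.1.**

*(a) The function $\rho$ is even and positive, $\rho'<0$ on $(0,\infty)$, and $\int_{\mathbb R}\rho=\pi/3$. As $|s|\to\infty$, $\rho=s^{-2}+O(s^{-4})$ and $\rho'=-2s^{-3}+O(s^{-4})$.*

*(b) $|\rho^{(m)}|\le\rho$ for all $m\ge1$.*

*(c) $|\rho^{(m)}(s)|\le Cm^4\rho(s)/(1+s^2)$ for all $m\ge2$.*

Set
$$\mu=\frac6\pi,\qquad q(z)=\mu\int_0^z\rho,\qquad w=(q')^2,\qquad\sigma=\int_{\mathbb R}w,\qquad W(q(z))=\frac12w(z).$$
Then $W$ is an even double well potential on $[-1,1]$. It satisfies $W'(q)=q''$, so $W'>0$ on $(-1,0)$. Its wells are quartic.

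By (b), $w(y)$ and $w(z)$ are comparable when $|y-z|$ is bounded. By the Leibniz rule,
$$|w^{(m)}|\le2^mw\quad(m\ge0),\qquad |w^{(m)}(z)|\le\frac{Cm^42^m\,w(z)}{1+z^2}\quad(m\ge2).\tag{4.2}$$

Let $X=\frac p2\frac d{dz}$ with $|p|\le3/2$. If $f$ is analytic in the disc of radius $\pi$, define $f(X)w$ by the power series of $f$. By (4.2) the series converges absolutely, and its sum and each of its derivatives in $(z,p)$ are $O(w(z))$. Put
$$w_p=\frac X{\sinh X}\,w,\qquad H_p=\frac{X\coth X-1}{2\sinh X}\,w.$$
Since $e^{\pm X}$ translates by $\pm p/2$, we have
$$w_p(z+\tfrac p2)-w_p(z-\tfrac p2)=p\,w'(z),\tag{4.3}$$
$$\tfrac12\big[w_p(z+\tfrac p2)+w_p(z-\tfrac p2)\big]-w(z)=H_p(z+\tfrac p2)-H_p(z-\tfrac p2).\tag{4.4}$$
The Taylor coefficients of $x/\sinh x$ are, up to sign, those of $x/\sin x$, which are nonnegative. Therefore
$$|w_p-w|\le\Big(\frac p{\sin p}-1\Big)w\le0.51\,w,\qquad\int_{\mathbb R}w_p=\sigma.\tag{4.5}$$
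The functions $x/\sinh x$ and $x\coth x$ are even. So by (4.2), both $w_p-w$ and the left side of (4.4) are $O(w/(1+z^2))$.

Fix a smooth even function $\omega$ with $0\le\omega\le1$, equal to $1$ on $[-5/4,5/4]$ and to $0$ outside $(-3/2,3/2)$. Define
$$K(y,z)=\omega(z-y)\,w_{z-y}\Big(\frac{y+z}2\Big)+\big(1-\omega(z-y)\big)q'(y)q'(z),\qquad J(q(y),q(z))=\frac{K(y,z)}{q'(y)q'(z)}.\tag{4.6}$$
By (4.5) and Lemma 4.1(b), $J$ lies between two positive constants. It is symmetric and invariant under $(u,v)\mapsto(-u,-v)$. By (4.3), condition (3.4) holds with $Y=w/2$.

For the sake of barrier arguments, we extend $J$ by $1$ outside $(-1,1)^2$ and $W$ by $0$ outside $(-1,1)$. From now on, $E$ and $F$ refer to this $J$ and $W$.

> **Algorithm 2: Band Limited Allen–Cahn**
>
> Fix $\tau\in(0,\tau_0]$, with $\tau_0$ as in Theorem 4.3. To advance time by $\tau h^2$, update all sites by
> $$u_i\leftarrow u_i+\tau\Big[\sum_{j\sim i}\int_{u_i}^{u_j}J(u_i,s)\,ds-W'(u_i)\Big].$$

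We denote lattice time by $\theta\in\tau\mathbb N_0$ and physical time by $t=h^2\theta$. The value $\tau=0$ will stand for the gradient flow $\dot u=F(u)$, with $\theta\in[0,\infty)$. A *solution* means a solution of either evolution with initial values in $[-1,1]$.

### 4.2 Monotonicity and Energy Stability

Write $\Delta_1v_i=\sum_{j\sim i}(v_j-v_i)$.

**Lemma 4.2.** *The force $F_i$ is Lipschitz, and nondecreasing in $u_j$ for $j\ne i$. If $|u_i|\ge1$, then $F_i(u)=\Delta_1u_i$. If $0\le\pm u_i\le1$ and we write $u=\pm1+\mu v$, then*
$$F_i(u)=\mu\big(\Delta_1v_i-2v_i^3+O(v_i^4)\big),\tag{4.7}$$
*uniformly in the values at the neighbors of $i$.*

*Proof.* We have $F_i=\Delta_1u_i-W'(u_i)+\sum_{j\sim i}\Theta(u_i,u_j)$, where $\Theta(u,u')=\int_u^{u'}(J(u,s)-1)\,ds$. The function $\Theta$ vanishes for $|u|\ge1$. For $u=q(y)$,
$$\Theta=\frac1{q'(y)}\int_0^{z-y}\mathcal K(y,s)\,ds,\qquad\mathcal K(y,s)=K(y,y+s)-q'(y)q'(y+s).$$
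Here $z=q^{-1}(u')$, read as $\pm\infty$ if $\pm u'\ge1$.

The function $\mathcal K$ vanishes for $|s|\ge3/2$, and $\partial_y\mathcal K=O(w(y))$. By Lemma 4.1, both $w_s(y+s/2)$ and $q'(y)q'(y+s)$ equal $w(y+s/2)(1+O((1+y^2)^{-1}))$. Hence $\mathcal K=O(w(y)/(1+y^2))$. It follows that $\Theta=O((1+|y|)^{-4})$ and that $\partial_u\Theta=q'(y)^{-1}\partial_y\Theta$ is bounded. Also $\partial_{u'}\Theta=J-1$ and $W''=q'''/q'$ are bounded, and $W'(\pm1)=0$. So $F_i$ is Lipschitz. It is monotone in the neighbors because $J>0$.

Finally, as $|y|\to\infty$,
$$q(y)=\operatorname{sign}y-\mu/y+O(|y|^{-3}),\qquad W'(q(y))=-2\mu y^{-3}+O(y^{-4}).$$
This gives (4.7). ∎

**Theorem 4.3.** *There is $\tau_0\in(0,1]$, depending only on $d$ and $\omega$, such that the following hold for $0\le\tau\le\tau_0$.*

1. *Ordered initial data give ordered solutions, and solutions stay in $[-1,1]$.*
2. *The energy per period of a spatially periodic solution is nonincreasing.*
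3. *Every planar front is an equilibrium.*

*Proof.* By Lemma 4.2, for small $\tau_0$ the map $u\mapsto u+\tau F(u)$ preserves order, and it fixes the constants $\pm1$. We also take $\tau_0$ below the reciprocal of the $\ell^2$ Lipschitz constant of $F=-\nabla E$. One step then lowers $E$ by at least $\frac\tau2\sum_iF_i^2$. The case $\tau=0$ follows by letting $\tau\to0$. Part 3 is Proposition 3.1. ∎

In particular there is no propagation failure. For every $f\in\mathbb R$ and every unit vector $n$, the driven equation $\dot u_i=F_i(u)+f\sqrt{2W(u_i)}$ has the exact traveling wave $q(n\cdot i+f\theta+c)$.

We will use comparison in the following local form. A site of a finite set $\Lambda\subset\mathbb Z^d$ is *interior* if all its neighbors lie in $\Lambda$.

**Lemma 4.4.** *Let $u$ be a solution, and let $\bar u$ be defined on $\Lambda\times[\theta_1,\theta_2]$ and $C^1$ in $\theta$. Suppose $u<\bar u$ at time $\theta_1$, and at all times at the non-interior sites. Suppose that for each interior site $i$ and each time $\theta\le\theta_2-\tau$, one of the following holds:*

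*(a) $\dot{\bar u}_i(\theta')>F_i(\bar u(\theta))$ for all $\theta'\in[\theta,\theta+\tau]$;*

*(b) $u_i(\theta+\tau)<\bar u_i(\theta+\tau)$.*

*Then $u<\bar u$ throughout.*

*Proof.* For $\tau>0$, use induction and the fact that $u\mapsto u+\tau F(u)$ preserves order. For $\tau=0$, consider a first point of contact. There (b) fails, so $\dot u_i=F_i(u)\le F_i(\bar u)<\dot{\bar u}_i$, which is impossible. ∎

## 5. Isotropy of the Energy

### 5.1 A Bogomolny Identity in Every Direction

For $|p|\le1$ and $y,z\in[-\infty,\infty]$, set
$$B_p(z)=-\int_{-\infty}^z\Phi(s,-p)\,ds,\qquad D_p(y,z)=V(q(y),q(z))+\frac{p^2}2w(y)-B_p(z)+B_p(y).$$
By (4.5), $B_p(\infty)=p\sigma$. The function $B_1$ is strictly increasing.

**Lemma 5.1.** *We have $D_p\ge0$ and $D_p(y,y+p)=0$. If $|z-y|$ is bounded, then $D_p(y,z)\le Cw(y)(z-y-p)^2$.*

*Proof.* Differentiating, and using (3.5) for the second formula, gives
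$$\partial_zD_p=\int_y^{z-p}K(z,s)\,ds,\qquad\partial_yD_p=-\int_{y+p}^zK(y,s)\,ds.$$
Both vanish on the line $z=y+p$. So $D_p$ is constant on that line, and the constant is $0$ by letting $y\to-\infty$. Hence
$$D_p(y,z)=\int_{y+p}^z\int_y^{s'-p}K(s',s)\,ds\,ds'.$$
The claims follow from this formula, and by continuity for infinite arguments. ∎

Let $\mathcal E_i=\sum_kV(u_i,u_{i+e_k})+W(u_i)$ be the energy at site $i$, and let $u_i=q(z_i)$. For any unit vector $n$, the relation $\sum_kn_k^2=1$ gives
$$\mathcal E_i=\sum_kD_{n_k}(z_i,z_{i+e_k})+\sum_k\big[B_{n_k}(z_{i+e_k})-B_{n_k}(z_i)\big].\tag{5.1}$$
The second sum is a discrete divergence. The first is nonnegative and vanishes on planar fronts with normal $n$. Thus every planar front minimizes $E$ among its finitely supported perturbations.

### 5.2 The Continuum Limit

Let $1/h$ be an integer. Identify $1/h$-periodic configurations in $[-1,1]$ with piecewise constant functions on the unit torus $\mathbb T^d$. Set $E_h=h^{d-1}\sum_i\mathcal E_i$, summed over one period, and $E_h=+\infty$ on all other functions.

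**Theorem 5.2.** *Sequences with bounded $E_h$ are precompact in $L^1(\mathbb T^d)$ as $h\to0$. The functionals $E_h$ $\Gamma$-converge to the functional that equals $\sigma\operatorname{Per}(\Sigma)$ at $u=2\cdot\mathbf 1_\Sigma-1$, and $+\infty$ elsewhere.*

*Proof.* The inequalities $D_1(y,z)\ge0$ and $D_1(z,y)\ge0$ give
$$|B_1(z)-B_1(y)|\le V(q(y),q(z))+W(q(y))+W(q(z)).$$
So a bound on $E_h(u^h)$ bounds $B_1(q^{-1}(u^h))$ in $BV$. The map $B_1\circ q^{-1}$ is a homeomorphism of $[-1,1]$ onto $[0,\sigma]$, and $\int W(u^h)\le hE_h(u^h)\to0$. Hence a subsequence converges to some $2\cdot\mathbf 1_\Sigma-1$, with $\Sigma$ of finite perimeter.

For such a sequence, $B_p(q^{-1}(u^h))\to p\sigma\mathbf 1_\Sigma$ in $L^1$. Take a finite smooth partition of unity $\{\varphi_l\}$ and unit vectors $n^l$. Multiply (5.1) for $n=n^l$ by $h^{d-1}\varphi_l(hi)$, and sum by parts:
$$E_h(u^h)=h^{d-1}\sum_{l,i,k}\varphi_l(hi)\,D_{n^l_k}(z_i,z_{i+e_k})+\sigma\int\Big(\sum_l\varphi_ln^l\Big)\cdot dD\mathbf 1_\Sigma+o(1).\tag{5.2}$$
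Every continuous vector field of length at most one is a uniform limit of fields $\sum_l\varphi_ln^l$. Dropping the first term in (5.2) therefore proves the lower bound.

For the upper bound we may assume, by density, that $\Sigma$ is smooth. Let $Z$ be smooth, positive in $\Sigma$, negative outside $\overline\Sigma$, and equal to the signed distance near $\partial\Sigma$. Take $z_i=Z(hi)/h$. Given $\eta>0$, choose the partition so that $|\nabla Z-n^l|\le\eta$ on the part of $\operatorname{supp}\varphi_l$ near $\partial\Sigma$.

By Lemma 5.1, each $D$ term in (5.2) is at most $C(\eta+h)^2w(z_i)$ near $\partial\Sigma$, and $O(h^4)$ elsewhere. Since $h^{d-1}\sum_iw(z_i)\le C$, we get $\limsup E_h\le\sigma\operatorname{Per}(\Sigma)+C\eta^2$. Now let $\eta\to0$. ∎

## 6. Consistency

Exact planar fronts do not make the scheme pointwise consistent on curved ones. The truncation error is of the same order as the curvature term. We will show that it is a discrete divergence, and remove it with a corrector in the spirit of Evans' perturbed test functions [11]. An exact cell problem would involve small divisors near rational normals. We avoid them by adding a mass term and solving on the whole grid.

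Let $Q=B\times[t_1,t_2]$, with $B$ a closed ball. Call a function $Z$, smooth near $Q$, *admissible* if there are $s_0,\gamma>0$ such that
$$|\nabla Z|=1\quad\text{and}\quad Z_t-\Delta Z\ge\gamma\qquad\text{on }Q\cap\{|Z|\le s_0\}.\tag{6.1}$$
The *grid points* of $Q$ are the pairs $(i,\theta)$ with $(hi,h^2\theta)\in Q$ and $\theta$ a time of the evolution. A *boundary* grid point is one where $\theta$ is the first such time, or where $i$ is not interior to $\Lambda=\{i:hi\in B\}$.

Below, $Z$ and its derivatives $Z_k$, $Z_{kk}$ are evaluated at $(hi,h^2\theta)$ unless stated otherwise. We write $z_i=Z/h$ and $w_i=w(z_i)$. Constants do not depend on $h$, and $\|\cdot\|$ is the maximum norm on $\Lambda$.

### 6.1 The Truncation Error and Its Corrector

Define
$$a(z,p)=\frac{K(z,z+p)+K(z,z-p)}{2w(z)},\qquad(A\eta)_i=\frac1{w_i}\sum_{j\sim i,\ j\in\Lambda}K(z_i,z_j)(\eta_j-\eta_i).$$
By (3.3), $F_i(q(z))=q'(z_i)\,G\big(z_i,(z_{i\pm e_k}-z_i)_{k,\pm}\big)$, where
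$$G(z,P)=\frac1{w(z)}\Big[\sum_{k,\pm}\Phi(z,P_{k,\pm})-\frac12w'(z)\Big].$$
The derivatives of $G$ are bounded uniformly in $z$ when all $|P_{k,\pm}|\le5/4$. Moreover, $G$ vanishes for every $z$ at $P_{k,\pm}=\pm n_k$ with $|n|=1$.

Consider an interior site with $|Z|\le s_0$. Expand $G$ about this $P$ with $n=\nabla Z$, using $z_{i\pm e_k}-z_i=\pm Z_k+\frac h2Z_{kk}+O(h^2)$. For any perturbation $\eta$ with $\|\eta\|\le1/16$, we obtain
$$\frac{F_i(q(z+\eta))}{q'(z_i+\eta_i)}=h\Delta Z+R_i+(A\eta)_i+O\big((h+\|\eta\|)^2\big),\qquad R_i=h\sum_k\big(a(z_i,Z_k)-1\big)Z_{kk}.\tag{6.2}$$

**Lemma 6.1.** *Let $Z$ be admissible and $0<r<s_0$. For small $h$ there is a function $\eta_i(\theta)$, smooth in $\theta$ and vanishing where $|Z|\ge r/4$, such that*
$$\|\eta\|\le Ch^{2/3},\qquad\|\dot\eta\|\le Ch^{7/6}.$$
*Moreover, $|R_i+(A\eta)_i|\le Ch^{7/6}$ at interior sites with $|Z|\le s_0$.*

*Proof.* Let $\chi=\chi(Z)$ be a smooth cutoff, equal to $1$ for $|Z|\le r/8$ and to $0$ for $|Z|\ge r/4$. On the edges of $\Lambda$, define an antisymmetric flux
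$$\Pi_{i,i+e_k}=-\Pi_{i+e_k,i}=h\,\chi(Z)\,Z_{kk}\,H_{Z_k}(Z/h),$$
with the right side evaluated at the midpoint of the edge. Put $b_i=w_i^{-1}\sum_j\Pi_{ij}$. Then $|\Pi_{ij}|\le Chw_i$.

At the two midpoints $h(i\pm e_k/2)$, the value of $Z/h$ is $z_i\pm Z_k/2+O(h)$. So (4.4) gives
$$b_i=\chi R_i+O(h^2)\tag{6.3}$$
at interior sites with $|Z|\le s_0$.

Set $\delta=h^{1/2}$, and for each $\theta$ solve
$$(\delta-A)\psi=b\quad\text{on }\Lambda.\tag{6.4}$$
By the maximum principle, $\delta-A$ is invertible and $\|(\delta-A)^{-1}\|\le1/\delta$. This alone would give $\|\psi\|\le Ch^{1/2}$, which is not enough. We improve it using the divergence form of $b$.

Let $m$ be an even integer, and write $K_{ij}=K(z_i,z_j)$. For each edge,
$$\psi_i^{m-1}-\psi_j^{m-1}=c_{ij}(\psi_i-\psi_j),\qquad0\le c_{ij}\le m(\psi_i^{m-2}+\psi_j^{m-2}).$$
Multiply (6.4) by $w_i\psi_i^{m-1}$ and sum over $\Lambda$. Since $K_{ij}$, $w_i$ and $w_j$ are comparable,
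$$\delta\sum_iw_i\psi_i^m=\sum_{\text{edges}}c_{ij}\big[\Pi_{ij}(\psi_i-\psi_j)-K_{ij}(\psi_i-\psi_j)^2\big]\le\sum_{\text{edges}}\frac{c_{ij}\Pi_{ij}^2}{4K_{ij}}\le Cmh^2\sum_iw_i\psi_i^{m-2}.$$
Hölder's inequality gives
$$\sum_iw_i\psi_i^m\le(Cmh^2/\delta)^{m/2}\sum_iw_i.$$
We have $\sum_iw_i\le Ch^{-d}$. We also have $w_i\ge ch^4$, because $|z_i|\le C/h$. Therefore $\|\psi\|\le C_mh^{3/4-(d+4)/m}$, and the choice $m=12(d+4)$ yields $\|\psi\|\le Ch^{2/3}$.

Since $\dot z_i=O(h)$, the coefficients of $A$ have time derivative $O(h)$, and $\dot b=O(h^2)$. Differentiating (6.4) gives
$$\|\dot\psi\|\le C\delta^{-1}(h\|\psi\|+h^2)\le Ch^{7/6}.$$

Take $\eta=\chi\psi$. By (6.3) and (6.4),
$$A\eta=\chi A\psi+O(h\|\psi\|)=-\chi^2R+O(h^{7/6}).$$
Where $\chi\ne1$ we have $|z_i|\ge r/(8h)$. There $R_i=O(h^3)$, because $a-1=O((1+z^2)^{-1})$. This completes the proof. ∎

### 6.2 Barriers

**Proposition 6.2.** *Let $Z$ be admissible on $Q$, and let $\alpha,C_0>0$. There are $C_1,h_0>0$ with the following property for $h<h_0$. If a solution satisfies $1+u\le C_0h$ at the boundary grid points where $Z\le\alpha$, then $1+u\le C_1h$ at all grid points of $Q$ where $Z\le-\alpha$.*

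*Proof.* Let $\Gamma=\max_Q|Z_t-\Delta Z|$, and decrease $s_0$ so that $\Gamma s_0\le2$. Let $\zeta$ be smooth and even, with $0\le\zeta\le1$, $\zeta=0$ on $[-\frac12,\frac12]$, and $\zeta=1$ outside $(-1,1)$. We will choose $M\ge1$ large, then $r<\min(\alpha,s_0,M^{-1/3})$ small, and finally $h$ small. Set
$$\kappa(s)=Ms^2\zeta(s/r),\qquad f(s)=-\frac1s+\kappa(s),\qquad\bar u_i=q(z_i+\eta_i)+\mu h\,\kappa(Z),$$
with $\eta$ from Lemma 6.1. Where $|Z|\ge r/4$,
$$\bar u_i=\operatorname{sign}Z+\mu hf(Z)+q_1(Z/h),\qquad q_1(z)=O(|z|^{-3}),\quad q_1'(z)=O(z^{-4}).\tag{6.5}$$
In particular $1+\bar u\le C_1h$ where $Z\le-\alpha$. It remains to check the hypotheses of Lemma 4.4.

*Step 1: Boundary points.* Take $M>\max(\alpha^{-3},s_0^{-3})$. Where $Z>\alpha$, (6.5) gives $\bar u>1\ge u$.

Next, $1+q(z)\ge c/(1+z_-)$ for all $z$, where $z_-$ is the negative part. Hence
$$\frac{1+\bar u}h\ge\frac c{2h+Z_-}+\mu\kappa(Z)\ge c'M^{1/3}.$$
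The last inequality uses the first term if $Z\ge-M^{-1/3}$, and the second term otherwise. The constant $c'$ is absolute, so the right side exceeds $C_0$ for large $M$. Thus $u<\bar u$ at all boundary grid points.

*Step 2: Interior sites with $|Z|\le r/3$.* Here $\kappa$ vanishes at the site and its neighbors during the whole time step. By (6.2) and Lemma 6.1, for $\theta'\in[\theta,\theta+\tau]$,
$$\dot{\bar u}_i(\theta')-F_i(\bar u(\theta))=q'(z_i+\eta_i)\big[h(Z_t-\Delta Z)+O(h^{7/6})\big].$$
This is positive by (6.1).

*Step 3: Interior sites with $|Z|\ge r/3$.* Here $\dot{\bar u}_i=O(h^3)$. If $\bar u_i(\theta)>1+h^2$, then $\bar u_i(\theta+\tau)>1$, so alternative (b) of Lemma 4.4 holds.

Otherwise, either $Z<0$ or $f(Z)\le O(h)$. In these cases (6.5) and Lemma 4.2 give
$$\dot{\bar u}_i(\theta')-F_i(\bar u(\theta))=\mu h^3N+O(h^4),\qquad N=(\partial_t-\Delta)\big[f(Z)\big]+2f(Z)^3.$$
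(If $1\le\bar u_i\le1+h^2$, then $f(Z)=O(h)$ and the cubic term is negligible.) By continuity, it suffices to prove that $N>0$ on the compact set
$$Q\cap\{|Z|\ge r/3,\ Zf(Z)\le0\}.$$

This set does not meet $\{Z\ge s_0\}$, because $Ms_0^3>1$. Where $Z\le-s_0$, we have $N\ge2M^3s_0^6-CM$ with $C$ independent of $M$ and $r$. This is positive for large $M$, and we now fix $M$.

Where $s=Z$ satisfies $|s|\le s_0$, we use $|\nabla Z|=1$ to compute
$$N=\big(s^{-2}+\kappa'\big)(Z_t-\Delta Z)-\kappa''+2\kappa\big(f^2-f/s+s^{-2}\big).$$
Since $f/s\le0$, the last bracket is at least $s^{-2}$. For $s<0$ we have $f\ge1/|s|$, so the bracket is at least $3s^{-2}$. There are three cases.

- If $r\le s\le s_0$, then $\kappa'\ge0$ and $N\ge\gamma s^{-2}-2M+2M>0$.
- If $-s_0\le s\le-r$, then $N\ge\gamma s^{-2}-2M\Gamma s_0-2M+6M>0$.
- If $|s|\le r$, then $|\kappa'|+|\kappa''|\le CM$ with $C$ independent of $r$. So $N\ge\gamma r^{-2}-CM$, which is positive for small $r$.

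Lemma 4.4 now gives $u<\bar u$ at all grid points of $Q$. ∎

## 7. Convergence to Motion by Mean Curvature

### 7.1 Formation of the Phases

Proposition 6.2 needs the solution to be within $O(h)$ of a well. The next lemma shows that this happens automatically. Since the evolution does not depend on $h$, we can apply the proposition repeatedly at doubling scales.

**Lemma 7.1.** *For every $\beta\in(0,1]$ there is $C$ with the following property. If $\theta\ge C$ and a solution satisfies $u(0)\le-\beta$ on the ball of radius $C\sqrt\theta$ about a site $i$, then $1+u_i(\theta)\le C/\sqrt\theta$.*

*Proof. Step 1: One scale.* Let $T=1/(16d)$ and $Q=\overline B_1(0)\times[0,T]$. Let $\nu$ be smooth, with $\nu(x)=|x|$ for $|x|\ge1/8$ and $0\le\nu\le1/8$ elsewhere. The function $Z=\nu(x)-\frac12+4dt$ is admissible: on its zero set $|x|\ge1/4$, so $Z_t-\Delta Z=4d-(d-1)/|x|\ge4$.

Apply Proposition 6.2 with $\alpha=1/8$ and $h=1/L$. For every $C_0$ we obtain $C_1$ such that, for all large $L$,
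$$1+u(0)\le\frac{C_0}L\ \text{ on }|i|\le L\quad\Longrightarrow\quad1+u(\theta)\le\frac{C_1}L\ \text{ on }|i|\le\frac L8,\ \ 0\le\theta\le TL^2.\tag{7.1}$$

We improve this at the center with a barrier of Keller–Osserman type. Write $u=-1+\mu v$. By (4.7), there is $v_0>0$ such that $F_i\le\mu(\Delta_1v_i-v_i^3)$ whenever $0\le v_i\le v_0$. On the cube $|i|_\infty\le\ell=\lfloor L/(8\sqrt d)\rfloor$, set
$$\bar v_i(\theta)=\frac2{\sqrt{1+\theta}}+\sum_{k,\pm}\frac2{\ell+1\pm i_k}.$$
For $s\ge2$, the second difference of $1/s$ is at most $3/s^3$. The cube of a sum of positive terms is at least the sum of their cubes. Hence $\dot{\bar v}_i(\theta')>\Delta_1\bar v_i(\theta)-\bar v_i(\theta)^3$ at interior sites, for $\theta'\ge\theta$.

For large $L$, (7.1) gives $v\le\min(1,v_0/2)$ on the cube. At $\theta=0$ and at non-interior sites, $\bar v\ge2$. We apply Lemma 4.4 to $-1+\mu\bar v$. Alternative (a) holds where $\bar v_i(\theta)\le v_0$. Elsewhere $\bar v_i(\theta+\tau)>v_0/2$, so (b) holds. We conclude, under the hypothesis of (7.1), that
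$$1+u_0(\theta)\le C_*/L\qquad\text{for }TL^2/2\le\theta\le TL^2,\tag{7.2}$$
where $C_*$ depends only on $d$. Fix $C_0=2C_*$, and fix $L_0$ so large that $TL_0^2\ge2$ and (7.1), (7.2) hold for all $L\ge L_0$.

*Step 2: The first scale.* The spatially constant solution starting at $-\beta$ tends to $-1$, because $W'>0$ on $(-1,0)$. Choose a time $\theta_0$ at which it is at most $-1+C_0/(2L_0)$.

Suppose two solutions agree initially on a ball of radius $R$ about the origin. By Gronwall's inequality in the norm $\sup_ie^{-|i|}|u_i|$, they differ at the origin at time $\theta_0$ by $O(e^{-R})$. Combining this with comparison, we find $R_0$ such that the following statement holds for $m=0$ and every site $i$:
$$u(0)\le-\beta\ \text{ on }B_{R_m}(i)\quad\Longrightarrow\quad1+u_i(\theta_m)\le C_0/L_m.\tag{7.3}$$

*Step 3: Induction.* Put $L_m=2^mL_0$ and $R_{m+1}=R_m+L_m+1$. Choose times $\theta_{m+1}$ of the evolution with $TL_m^2/2\le\theta_{m+1}-\theta_m\le TL_m^2$.

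Assume (7.3) for $m$, and let $u(0)\le-\beta$ on $B_{R_{m+1}}(i)$. Then the hypothesis of (7.1), centered at $i$, holds at time $\theta_m$ with $L=L_m$. By (7.2), statement (7.3) holds for $m+1$. By (7.1), $1+u_i\le C_1/L_m$ on $[\theta_m,\theta_{m+1}]$. For $m\ge1$ and $\theta$ in this interval, $L_m$ and $R_{m+1}$ are both comparable to $\sqrt\theta$. The lemma follows. ∎

### 7.2 Convergence Past Singularities

Let $g$ be bounded and uniformly continuous on $\mathbb R^d$. The level set formulation of motion by mean curvature is
$$U_t=|\nabla U|\operatorname{div}\frac{\nabla U}{|\nabla U|},\qquad U(\cdot,0)=g.\tag{7.4}$$
We use three published facts about it.

- **(V1)** There is a unique bounded, uniformly continuous viscosity solution $U$. If $\vartheta$ is continuous and nondecreasing, then $\vartheta(U)$ solves the same equation [10, 13, 18].
- **(V2)** A bounded upper semicontinuous subsolution that lies below such a solution at $t=0$ lies below it for all $t$ [18].
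- **(V3)** To verify the subsolution property it suffices to check two cases, for smooth test functions $\varphi$ touching from above at a point with $t>0$. If $\nabla\varphi\ne0$, one needs $\varphi_t\le|\nabla\varphi|\operatorname{div}(\nabla\varphi/|\nabla\varphi|)$. If $\nabla\varphi=0$ and $\nabla^2\varphi=0$, one needs $\varphi_t\le0$ [3].

Fix $\tau\in[0,\tau_0]$, and take a solution $u$ for each $h$. Set $u^h(x,t)=u_{\lfloor x/h\rfloor}(t/h^2)$, rounding the time down to a multiple of $\tau$ if $\tau>0$. We can now state the main result.

**Theorem 7.2.** *Suppose that for each compact subset of $\{\pm g>0\}$ there is $\beta>0$ such that $\pm u^h(\cdot,0)\ge\beta$ on that subset for all small $h$. Then, on each compact subset of*
$$\{(x,t):\ t>0,\ \pm U(x,t)>0\},$$
*we have $|u^h\mp1|\le Ch$ for all small $h$.*

The hypothesis covers binary data $u_i(0)=\operatorname{sign}g(hi)$, as well as $q(g(hi)/h)$, and $g(hi)$ when $|g|\le1$. If the level set $\{U=0\}$ has measure zero, then $u^h\to\operatorname{sign}U$ almost everywhere.

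*Proof.* We follow the geometric strategy of Barles and Souganidis [4]. By the symmetry $u\mapsto-u$, it suffices to treat the negative phase.

Let $\mathcal O$ be the open set of points $(x,t)$, $t>0$, that have a neighborhood on which $1+u^h\le Ch$ for some $C$ and all small $h$. Let $\mathcal F$ be the closure in $\mathbb R^d\times[0,\infty)$ of $(\mathbb R^d\times(0,\infty))\setminus\mathcal O$. Lemma 7.1 provides a constant $c=c(\beta)$ such that
$$u^h\le-\beta\ \text{ on }B_\varrho(x_0)\times\{t_1\}\ \text{ for small }h\quad\Longrightarrow\quad B_{\varrho/2}(x_0)\times(t_1,t_1+c\varrho^2)\subset\mathcal O.\tag{7.5}$$
In particular, $\mathcal F\cap\{t=0\}\subset\{g\ge0\}$.

We claim that $\mathbf 1_{\mathcal F}$ is a subsolution of (7.4). Let $\mathbf 1_{\mathcal F}-\varphi$ have a local maximum at $(x_0,t_0)$, with $t_0>0$. If this point is not in $\mathcal F$, then $\varphi$ has a local minimum there and the conditions in (V3) hold. So assume that it is in $\mathcal F$, and normalize $\varphi(x_0,t_0)=0$. Then $\varphi\ge0$ on $\mathcal F$ near $(x_0,t_0)$.

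*The degenerate case.* Suppose $\nabla\varphi=0$, $\nabla^2\varphi=0$ and $\varphi_t>0$ at $(x_0,t_0)$. Take $c=c(1/2)$, a small $s>0$, and $\varrho^2=2s/c$. On $\overline B_\varrho(x_0)\times\{t_0-s\}$ we have
$$\varphi=-s\,\varphi_t(x_0,t_0)+O(s^{3/2})<0.$$
This compact set therefore lies in $\mathcal O$. By (7.5), $(x_0,t_0)\in\mathcal O$, a contradiction.

*The nondegenerate case.* Suppose $\nabla\varphi\ne0$ and $\varphi_t>|\nabla\varphi|\operatorname{div}(\nabla\varphi/|\nabla\varphi|)$ at $(x_0,t_0)$. After adding $|x-x_0|^4+(t-t_0)^2$ to $\varphi$, we may assume that $\varphi>0$ at all other nearby points of $\mathcal F$.

Let $Z_0(\cdot,t)$ be the signed distance to $\{\varphi(\cdot,t)=0\}$, with the sign of $\varphi$. It is smooth near $(x_0,t_0)$, and at that point
$$\partial_tZ_0-\Delta Z_0=\frac{\varphi_t}{|\nabla\varphi|}-\operatorname{div}\frac{\nabla\varphi}{|\nabla\varphi|}>0.$$
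Choose a small cylinder $Q$ centered at $(x_0,t_0)$ on which this inequality persists. By compactness, there is $\alpha>0$ such that $Z_0\ge4\alpha$ on $\mathcal F\cap\partial Q$.

The function $Z=Z_0-2\alpha$ is admissible on $Q$, and $\partial Q\cap\{Z\le\alpha\}$ is a compact subset of $\mathcal O$. So the hypothesis of Proposition 6.2 holds with some $C_0$ for all small $h$. Since $Z(x_0,t_0)=-2\alpha$, the proposition gives $(x_0,t_0)\in\mathcal O$. This is again a contradiction, and the claim is proved.

Finally, let $\vartheta_\epsilon(s)=\min\{1,(1+s/\epsilon)_+\}$. At $t=0$ we have $\mathbf 1_{\mathcal F}\le\vartheta_\epsilon(g)$. By (V1) and (V2), $\mathbf 1_{\mathcal F}\le\vartheta_\epsilon(U)$ for all $t$. Letting $\epsilon\to0$ shows that $\{t>0,\ U<0\}\subset\mathcal O$. ∎

## 8. Conclusion

Isotropic motion by mean curvature is the diffusive scaling limit of a fixed nearest neighbor gradient system on $\mathbb Z^d$. Algorithm 2 keeps the stencil, the comparison principle and the energy stability of Algorithm 1, and converges without the requirement $h/\varepsilon\to0$. The price is a nonlinear pair interaction and a profile with slowly decaying tails. Proposition 3.1 shows that, for $d\ge3$, exact planar fronts with a common profile rule out exponential tails in this class of energies.

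We have not proved a rate of convergence for the position of the interface, and we report no numerical experiments. The width of the front has not been optimized: $w$ exceeds half of its maximum over about six and a half cells. These questions, and the extension to several phases, remain open.

## 9. Appendix: Proof of Lemma 4.1

The two expressions in (4.1) agree because both have the power series $2\sum_{j\ge0}(-1)^js^{2j}/(2j+4)!$. Equivalently,
$$\rho(s)=\frac16\int_{\mathbb R}(1-|\xi|)_+^3\,e^{is\xi}\,d\xi.\tag{9.1}$$

**Part (a).** Fourier inversion in (9.1) gives $\int\rho=\pi/3$. The inequalities $\cos s\ge1-\frac{s^2}2+\frac{s^4}{24}-\frac{s^6}{720}$ and $\cos s\ge-1$ give
$$\rho\ge\frac1{12}-\frac{s^2}{360}\ge\frac1{60}\quad(s^2\le24),\qquad\rho\ge\frac{1-4s^{-2}}{s^2}\ge\frac5{6s^2}\quad(s^2\ge24).\tag{9.2}$$
In particular $\rho>0$.

Next, $\rho'=-2P(s)/s^5$, where
$$P(s)=s^2+s\sin s-4+4\cos s=\sum_{j\ge3}(-1)^{j-1}\frac{2j-4}{(2j)!}s^{2j}.$$
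For $s\ge4$ we have $P\ge s^2-s-8>0$. For $0<s\le4$, the series alternates and the ratio of the magnitudes of consecutive terms is at most $2\cdot16/56<1$. So $P>0$ there too. The asymptotics follow from the explicit formulas for $\rho$ and $\rho'$.

**Part (b).** For $m\ge1$, let $g_m(\xi)=\xi^m(1-\xi)^3$ on $[0,1]$, extended by zero. Then
$$|\rho^{(m)}(s)|\le\frac13\Big|\int g_m(\xi)e^{is\xi}\,d\xi\Big|\le\frac13\min\Big\{\int g_m,\ \frac{\operatorname{TV}(g_m')}{s^2}\Big\},$$
where $\operatorname{TV}$ is the total variation on $\mathbb R$. We have $\int g_m\le\int g_1=1/20$.

The function $g_m'$ rises from zero to its maximum (by a jump if $m=1$), falls to its minimum, and returns to zero. Its maximum is at most $1$, because $m\xi^{m-1}(1-\xi)\le1-\xi^m$. Its minimum is $-1/4$ for $m=1$. For $m\ge2$ the minimum is at least $-\max3\xi^2(1-\xi)^2=-3/16$. Hence $\operatorname{TV}(g_m')\le5/2$, and
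$$|\rho^{(m)}(s)|\le\min\Big\{\frac1{60},\frac5{6s^2}\Big\}.$$
By (9.2), this is at most $\rho(s)$.

**Part (c).** For $m\ge2$, the function $\xi^m(1-|\xi|)_+^3$ is $C^2$ on $\mathbb R$, and its third derivative has total variation at most $Cm^4$. Differentiate (9.1) $m$ times and integrate by parts four times. This gives $|\rho^{(m)}(s)|\le Cm^4(1+s^2)^{-2}$, and (c) follows from (9.2). ∎

## References

[1] A. Bach, A. Braides and C. I. Zeppieri, *Quantitative analysis of finite-difference approximations of free-discontinuity problems*, arXiv:1807.05346.

[2] A. Bach, M. Cicalese and M. Ruf, *Random finite-difference discretizations of the Ambrosio–Tortorelli functional with optimal mesh size*, arXiv:1902.08437.

[3] G. Barles and C. Georgelin, *A simple proof of convergence for an approximation scheme for computing motions by mean curvature*, SIAM J. Numer. Anal. 32 (1995).

[4] G. Barles and P. E. Souganidis, *A new approach to front propagation problems: theory and applications*, Arch. Rational Mech. Anal. 141 (1998).

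[5] A. Braides and N. K. Yip, *A quantitative description of mesh dependence for the discretization of singularly perturbed nonconvex problems*, SIAM J. Numer. Anal. 50 (2012).

[6] J. W. Cahn, J. Mallet-Paret and E. S. Van Vleck, *Traveling wave solutions for systems of ODEs on a two-dimensional spatial lattice*, SIAM J. Appl. Math. 59 (1998).

[7] A. Chambolle, D. De Gennaro and M. Morini, *Elementary discrete diffusion/redistancing schemes for the mean curvature flow*, arXiv:2506.05946.

[8] A. Chambolle and L. Kreutz, *Crystallinity of the homogenized energy density of periodic lattice systems*, arXiv:2106.08111.

[9] X. Chen, C. M. Elliott, A. Gardiner and J. J. Zhao, *Convergence of numerical solutions to the Allen–Cahn equation*, Appl. Anal. 69 (1998).

[10] Y.-G. Chen, Y. Giga and S. Goto, *Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations*, J. Differential Geom. 33 (1991).

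[11] L. C. Evans, *The perturbed test function method for viscosity solutions of nonlinear PDE*, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989).

[12] L. C. Evans, H. M. Soner and P. E. Souganidis, *Phase transitions and generalized motion by mean curvature*, Comm. Pure Appl. Math. 45 (1992).

[13] L. C. Evans and J. Spruck, *Motion of level sets by mean curvature. I*, J. Differential Geom. 33 (1991).

[14] W. M. Feldman and P. S. Morfe, *The occurrence of surface tension gradient discontinuities and zero mobility for Allen–Cahn and curvature flows in periodic media*, arXiv:2108.00558.

[15] A. Finel, Y. Le Bouar, B. Dabas, B. Appolaire, Y. Yamada and T. Mohri, *Sharp phase field method*, Phys. Rev. Lett. 121 (2018), 025501.

[16] S. Flach, Y. Zolotaryuk and K. Kladko, *Moving lattice kinks and pulses: an inverse method*, Phys. Rev. E 59 (1999).

[17] M. Fleck, F. Schleifer and P. Zimbrod, *Frictionless motion of diffuse interfaces by sharp phase-field modeling*, Crystals 12 (2022), 1496.

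[18] Y. Giga, S. Goto, H. Ishii and M.-H. Sato, *Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains*, Indiana Univ. Math. J. 40 (1991).

[19] K. Glasner, *Nonlinear preconditioning for diffuse interfaces*, J. Comput. Phys. 174 (2001).

[20] J. P. Keener, *Propagation and its failure in coupled systems of discrete excitable cells*, SIAM J. Appl. Math. 47 (1987).

[21] O. Misiats and N. K. Yip, *Convergence of space-time discrete threshold dynamics to anisotropic motion by mean curvature*, Discrete Contin. Dyn. Syst. 36 (2016).

[22] T. S. Motzkin and W. Wasow, *On the approximation of linear elliptic differential equations by difference equations with positive coefficients*, J. Math. and Phys. 31 (1953).

[23] R. H. Nochetto and C. Verdi, *Convergence past singularities for a fully discrete approximation of curvature-driven interfaces*, SIAM J. Numer. Anal. 34 (1997).

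[24] A. M. Oberman, *A convergent monotone difference scheme for motion of level sets by mean curvature*, Numer. Math. 99 (2004).

[25] J. M. Speight, *Topological discrete kinks*, Nonlinearity 12 (1999).

[26] J. M. Speight and R. S. Ward, *Kink dynamics in a novel discrete sine-Gordon system*, Nonlinearity 7 (1994).
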